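\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\f}[1]{\pmb{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\di}{\nabla\cdot}
\newcommand{\curl}{\nabla\times}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vv}{\tilde{\f v}}
\newcommand{\dd}{\tilde{\f d}}
\newcommand{\tq}{\tilde{\f q}}
\newcommand{\tp}{\tilde{\f \psi}}
\newcommand{\tU}{\tilde U}
\newcommand{\Dv}{\f D_{\f v}}
\newcommand{\Wv}{\f W_{\f v}}
\newcommand{\Dp}{\f D_{\f \varphi}}
\newcommand{\Wp}{\f W_{\f \varphi}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
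\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bf A short proof of weak-strong uniqueness for measure-valued solutions to the Ericksen--Leslie model with Oseen--Frank energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lasarzik proved that a suitable measure-valued solution to the three-dimensional Ericksen--Leslie system with Oseen--Frank energy equals the strong solution with the same data, whenever there is one. We give a short, self-contained proof of this theorem under the same hypotheses. The relative energy is the ordinary Taylor remainder of the free energy, made coercive by a term that is constant on unit vectors. All elastic cancellations come from differentiating the principle of virtual work once, and all viscous terms form one coercive bilinear form.
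\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

For many equations of fluid dynamics, global solutions are available only in classes for which uniqueness is unknown or false. One then asks for weak-strong uniqueness: a generalized solution should agree with a regular solution having the same data during the lifespan of the latter. For the Navier--Stokes equations, such results go back to Leray~\cite{leray} and Serrin~\cite{serrin}. Brenier, De~Lellis and Sz\'ekelyhidi~\cite{bds} found that the property persists for the measure-valued solutions of DiPerna and Majda~\cite{dm} to the Euler equations, once an energy inequality is imposed. Demoulini, Stuart and Tzavaras~\cite{dst} obtained it for polyconvex elastodynamics.

The standard tool is the relative energy of Dafermos~\cite{daf79},
\begin{equation}\label{bregman}
\eta(u)-\eta(\tilde u)-\langle\eta'(\tilde u),u-\tilde u\rangle\,,
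\end{equation}
which measures the distance between $u$ and $\tilde u$ if the energy $\eta$ is strictly convex. For some nonconvex energies it still does so after a term of lower order has been added; see Dafermos~\cite{daf86} and Koumatos and Spirito~\cite{ks}.

The model of Ericksen~\cite{ericksen61} and Leslie~\cite{leslie} describes a nematic liquid crystal by a velocity $\f v$ and a unit vector field $\f d$, the director. Its analysis began with the work of Lin and Liu~\cite{linliu} on a simplified system. Emmrich and Lasarzik~\cite{el} proved weak-strong uniqueness when the constraint $|\f d|=1$ is relaxed by a double-well potential. For the constrained system with the full Oseen--Frank energy, Lasarzik constructed global measure-valued solutions in~\cite{Lex} and proved in~\cite{Lws} that the suitable ones have the weak-strong uniqueness property.

The proof in~\cite{Lws} replaces \eqref{bregman} by a sum of squares in $\nabla\f d-\nabla\dd$ and $\nabla\f d\otimes\f d-\nabla\dd\otimes\dd$. Its evolution is computed with tensors of order four and six, and the many resulting terms are regrouped and estimated individually. The same kind of relative energy underlies the dissipative solutions of~\cite{Ldiss,Lopt}. For the one-constant energy, Lasarzik and Reiter~\cite{lr} treat energy-variational solutions.

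This article gives a new proof of the theorem of~\cite{Lws}. It rests on three observations.
\begin{enumerate}
\item Adding $M|\f d|^2$ to the free energy density does not affect the system. For large $M$ it makes the classical expression \eqref{bregman} coercive.
\item The Ericksen stress and the elastic torque together are the derivative of the free energy along displacements and rotations of the director. This identity also holds for fields that are not of unit length, so it can be differentiated in the direction $\f d-\dd$. The result accounts for every elastic term of first order. What is left are Taylor remainders, and these are bounded by counting degrees.
\item In terms of the velocity and the angular velocity of the director, the Leslie stress and the viscous torque make up one coercive bilinear form.
\end{enumerate}
We need neither the explicit derivatives of the Oseen--Frank energy nor an energy equality for the strong solution, and no result of~\cite{Lex,Lws} is used.

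The ingredients have precedents. The identity in the second observation is the principle of virtual work of Ericksen~\cite{ericksen62}. Deriving a relative energy identity from the second variation of the energy and a linearized stress is an idea of Giesselmann, Lattanzio and Tzavaras~\cite{glt}, who developed it for Korteweg fluids. Coercivity up to lower order, transferred to a Young measure through a generating sequence, appears in~\cite{ks}. Writing the viscous terms through a dissipation form is customary in continuum mechanics; see Sonnet and Virga~\cite{sv}. Finally, an inequality like Lemma~\ref{lem:divcurl} is quoted in~\cite{Lws} from~\cite{Lex}; we include a proof.

Section~\ref{sec:model} states the model, the solution concepts and the theorem. Section~\ref{sec:pre} contains four elementary lemmas. The relative energy is introduced in Section~\ref{sec:rel}, two integration-by-parts formulae follow in Section~\ref{sec:int}, and Section~\ref{sec:main} completes the proof.

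\subsection*{Notation}
Throughout, $\Omega\subset\R^3$ is a bounded domain of class $C^{3,1}$. Vectors and matrices are printed in bold. We use the conventions $(\nabla\f y)_{ij}=\partial_j y_i$, $(\di\f A)_i=\sum_j\partial_jA_{ij}$, $\f a\otimes\f b=\f a\f b^T$ and $\f A:\f B=\tr(\f A^T\f B)$. The cross product $\f a\times\f A$ is taken column by column. The symmetric and skew-symmetric parts of $\nabla\f\varphi$ are $\Dp$ and $\Wp$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the integral over $\Omega$ of a scalar product, and $\langle\cdot,\cdot\rangle$ for a duality pairing. The space $C^\infty_{c,\sigma}$ consists of the smooth solenoidal fields with compact support in $\Omega$, and $L^2_\sigma$, $H^1_{0,\sigma}$, $W^{1,3}_{0,\sigma}$ are its closures in the respective norms. We abbreviate $L^p(0,T;Y)$ by $L^p(Y)$, and likewise $W^{1,p}(0,T;Y)$ by $W^{1,p}(Y)$. The constants $c,C>0$ depend only on $\Omega$, the material coefficients, and the suprema of $|\nabla\vv|$ and $|\nabla\dd|$, where $(\vv,\dd)$ is the strong solution.

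\section{Model and main result}\label{sec:model}

\subsection*{Governing equations}
Given $\f g\in L^2((H^1_{0,\sigma})^*)$, we consider in $\Omega\times(0,T)$ the system
\begin{subequations}\label{system}
\begin{align}
\pt\f v+(\f v\cdot\nabla)\f v+\nabla p+\di\f T^E-\di\f T^L&=\f g\,,&\di\f v&=0\,,\label{nav}\\
\f d\times(\f e+\lambda\Dv\f d+\f q)&=0\,,&|\f d|&=1\,.\label{dir}
\end{align}
\end{subequations}
Here $\f e=\pt\f d+(\f v\cdot\nabla)\f d-\Wv\f d$. For a free energy density $F=F(\f h,\f S)$, the variational derivative and the Ericksen stress are
\[
\f q=F_{\f h}(\f d,\nabla\f d)-\di F_{\f S}(\f d,\nabla\f d)\,,\qquad \f T^E=\nabla\f d^TF_{\f S}(\f d,\nabla\f d)\,.
\]
With $\kappa:=\mu_2+\mu_3$, the Leslie stress is
\begin{equation}\label{leslie}
\f T^L=\mu_1(\f d\cdot\Dv\f d)\,\f d\otimes\f d+\mu_4\Dv+\big(\f d\otimes((\mu_5+\mu_6)\Dv\f d+\kappa\f e)\big)_{\rm sym}+\big(\f d\otimes(\f e+\lambda\Dv\f d)\big)_{\rm skw}\,.
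\end{equation}
The coefficients satisfy
\begin{equation}\label{con}
\mu_1>0\,,\qquad\mu_4>0\,,\qquad\mu_1+\lambda\kappa>0\,,\qquad 4(\mu_5+\mu_6-\lambda\kappa)>(\kappa-\lambda)^2\,.
\end{equation}
Parodi's relation $\lambda=\kappa$ is not assumed. On $\partial\Omega$ we prescribe $\f v=0$ and $\f d=\f d_1$, with $\f d_1$ independent of time. The initial values are $\f v_0\in L^2_\sigma$ and a unit vector field $\f d_0\in H^2$ with trace $\f d_1$.

\subsection*{The general Oseen--Frank energy}
Let $\f r$ be the linear map with $\f r(\nabla\f y)=\curl\f y$. As in~\cite{Lws}, the energy density is
\[
2F(\f h,\f S)=k_1(\tr\f S)^2+k_2|\f r(\f S)|^2+k_3|\f h|^2(\tr\f S)^2+k_4(\f h\cdot\f r(\f S))^2+k_5|\f h\times\f r(\f S)|^2
\]
with $k_1,\dots,k_5>0$. For $|\f h|=1$ this is the Oseen--Frank density with the arbitrary positive splay, twist and bend constants $k_1+k_3$, $k_2+k_4$ and $k_2+k_5$. We use only two facts about it:
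\begin{itemize}
\item[(F1)] $F$ is a quadratic form in $\f S$ whose coefficients are polynomials of degree at most two in $\f h$;
\item[(F2)] $F(\f h,\f S)\ge c\,(1+|\f h|^2)\big((\tr\f S)^2+|\f r(\f S)|^2\big)$.
\end{itemize}

\subsection*{Measure-valued solutions}
We recall the solution concept of~\cite{Lex,Lws}. A generalized Young measure $\nu=(\nu^o,m,\nu^\infty)$ consists of three measurable families: probability measures $\nu^o_{(\f x,t)}$ on $\R^{3\times3}$, nonnegative Radon measures $m_t$ on $\ov\Omega$, and probability measures $\nu^\infty_{(\f x,t)}$ on $\{|\hat{\f h}|\le1\}\times\{|\hat{\f S}|=1\}$. A function $f(\f x,t,\f h,\f S)$ is called admissible if
\[
f^\sharp(\f x,t,\hat{\f h},\hat{\f S}):=(1-|\hat{\f h}|^2)(1-|\hat{\f S}|^2)\,f\Big(\f x,t,\frac{\hat{\f h}}{\sqrt{1-|\hat{\f h}|^2}},\frac{\hat{\f S}}{\sqrt{1-|\hat{\f S}|^2}}\Big)
\]
extends continuously to $\ov\Omega\times[0,T]\times\{|\hat{\f h}|\le1\}\times\{|\hat{\f S}|\le1\}$. For such $f$ and a given director $\f d$, one sets
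\[
\pair{\nu_t,f}:=\int_\Omega\int f(\f x,t,\f d(\f x,t),\f S)\,\nu^o_{(\f x,t)}(\mathrm d\f S)\de\f x+\int_{\ov\Omega}\int f^\sharp\de\nu^\infty_{(\f x,t)}\,m_t(\mathrm d\f x)\,.
\]

\begin{defi}[generalized gradient Young measure]\label{def:young}
We call $\nu$ a generalized gradient Young measure for $\f d$ if $\int\f S\,\nu^o(\mathrm d\f S)=\nabla\f d$ a.e.\ and there are $\f d_k\in L^\infty(H^2)$ with boundary values $\f d_1$ such that $(1+|\f d_k|)\nabla\f d_k$ is bounded in $L^\infty(L^2)$ and
\[
\int_0^T\!\!\int_\Omega f(\f x,t,\f d_k,\nabla\f d_k)\de\f x\de t\to\int_0^T\pair{\nu_t,f}\de t\qquad\text{for all admissible }f\,.
\]
\end{defi}

\begin{rem}
In~\cite{Lws}, the boundary values of $\f d_k$ are recorded in a remark after the definition and are then used in the proof. They are indispensable. Indeed, let $\f g=0$, $\f v=0$, let $\f d$ be constant, and take $\f d_k=\f d+c_k\nabla|\f x-\f x_k|^{-1}$. Here $\f x_k\notin\ov\Omega$ tends to some $\f x_0\in\partial\Omega$, and $c_k$ is fixed by $\int_\Omega(1+|\f d_k|^2)|\nabla\f d_k|^2\de\f x=1$. Then $F(\f d_k,\nabla\f d_k)=0$, and a subsequence generates a measure with $m_t=\delta_{\f x_0}$ that neither the energy nor the equations detect.
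\end{rem}

Let $\mathcal P$ be the space of polynomials of degree at most two in $\f h$ and at most two in $\f S$, with coefficients in $C(\ov\Omega\times[0,T])$. Every $f\in\mathcal P$ is admissible, and $\pair{\nu_t,f}$ is essentially bounded in $t$ by the bound on $\f d_k$. Two further properties are immediate from the definitions:
\begin{itemize}
\item[(Y1)] $f\mapsto\pair{\nu_t,f}$ is linear and order preserving on $\mathcal P$;
\item[(Y2)] if $f\in\mathcal P$ is affine in $\f S$, then $f^\sharp=0$ for $|\hat{\f S}|=1$, and so $\pair{\nu_t,f}=\int_\Omega f(\f x,t,\f d,\nabla\f d)\de\f x$.
\end{itemize}

A defect measure $(\mu,\nu^\mu)$ consists of nonnegative Radon measures $\mu_t$ on $\ov\Omega$ and probability measures $\nu^\mu_{(\f x,t)}$ on the unit sphere of $\R^{3\times3\times3}$. It enters the momentum balance through
\begin{equation}\label{defect}
J_t(\f\varphi):=2\int_{\ov\Omega}\int\sum_{i,j,k,l}\Gamma_{ijk}\Gamma_{ijl}\,\partial_l\varphi_k\;\nu^\mu_{(\f x,t)}(\mathrm d\f\Gamma)\,\mu_t(\mathrm d\f x)\,,\qquad|J_t(\f\varphi)|\le2\|\nabla\f\varphi\|_\infty\,\mu_t(\ov\Omega)\,.
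\end{equation}
In the next definition, $\f\tau$ is the torque, which is denoted by $\f d\times\f q$ in~\cite{Lws}.

\begin{defi}[suitable measure-valued solution]\label{def:meas}
A measure-valued solution consists of fields
\[
\f v\in L^\infty(L^2_\sigma)\cap L^2(H^1_{0,\sigma})\cap W^{1,2}((W^{1,3}_{0,\sigma})^*)\,,\qquad\f d\in L^\infty(H^1)\cap W^{1,2}(L^{3/2})\,,\qquad|\f d|=1\ \text{a.e.},
\]
which attain the initial values weakly and the boundary values as traces, a generalized gradient Young measure $\nu$ for $\f d$, and a defect measure, with the following property. With
\begin{equation}\label{mdir}
\f\tau:=-\f d\times(\f e+\lambda\Dv\f d)\,,
\end{equation}
the equations
\begin{subequations}\label{meas}
\begin{align}
\langle\pt\f v-\f g,\f\varphi\rangle+((\f v\cdot\nabla)\f v,\f\varphi)+(\f T^L,\nabla\f\varphi)&=\pair{\nu_t,F_{\f S}:\f S\nabla\f\varphi}+J_t(\f\varphi)\,,\\
(\f\tau,\f\chi)&=(\f d\times F_{\f S}(\f d,\nabla\f d),\nabla\f\chi)+\pair{\nu_t,F_{\f h}\cdot(\f\chi\times\f h)+F_{\f S}:(\f\chi\times\f S)}
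\end{align}
\end{subequations}
hold in the sense of distributions on $(0,T)$ for all $\f\varphi\in C^\infty_{c,\sigma}$ and $\f\chi\in C_c^\infty(\Omega;\R^3)$. The solution is suitable if $\f\tau\in L^2(L^2)$ and, for a.e.\ $t$,
\begin{equation}\label{energyin}
E(t)+\int_0^t\mathcal D\de s\le E_0+\int_0^t\langle\f g,\f v\rangle\de s\,,
\end{equation}
where
\begin{align*}
E(t)&:=\tfrac12\|\f v(t)\|_2^2+\pair{\nu_t,F}+\tfrac12\mu_t(\ov\Omega)\,,\qquad E_0:=\tfrac12\|\f v_0\|_2^2+\int_\Omega F(\f d_0,\nabla\f d_0)\de\f x\,,\\
\mathcal D&:=(\mu_1+\lambda\kappa)\|\f d\cdot\Dv\f d\|_2^2+\mu_4\|\Dv\|_2^2+(\mu_5+\mu_6-\lambda\kappa)\|\Dv\f d\|_2^2+\|\f\tau\|_2^2-(\kappa-\lambda)(\f\tau,\f d\times\Dv\f d)\,.
\end{align*}
\end{defi}

\subsection*{Strong solutions and main theorem}
\begin{defi}[strong solution]\label{def:strong}
A strong solution is a solution $(\vv,\dd)$ of \eqref{system} and of the initial and boundary conditions such that
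\begin{gather*}
\vv\in L^2(W^{1,3}_{0,\sigma})\cap W^{1,2}((H^1_{0,\sigma})^*)\,,\qquad\dd\in L^2(W^{2,3})\cap W^{1,1}(W^{1,3}\cap L^\infty)\,,\qquad
\nabla\vv,\ \nabla\dd\in C(\ov\Omega\times[0,T])\,.
\end{gather*}
Equation \eqref{nav} is understood in $(H^1_{0,\sigma})^*$ for a.e.\ $t$, and \eqref{dir} a.e.
\end{defi}
The other integrability conditions listed in~\cite{Lws} follow from these. Quantities formed with the strong solution carry a tilde, and $\tilde{\f\tau}:=\dd\times\tq$.

\begin{theorem}[Lasarzik~\cite{Lws}]\label{thm:main}
Suppose that a suitable measure-valued solution and a strong solution have the same right-hand side, initial values and boundary values. Then $\f v=\vv$, $\f d=\dd$ and $\nu^o=\delta_{\nabla\dd}$ a.e.\ in $\Omega\times(0,T)$, and $m_t=\mu_t=0$ for a.e.\ $t\in(0,T)$.
\end{theorem}

We deduce the theorem from the stability estimate in Proposition~\ref{prop:main}. From now on we fix a suitable measure-valued solution and a strong solution with the same $\f g$ and $\f d_1$, but possibly different initial values. We put
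\[
\f w:=\f v-\vv\,,\qquad\f z:=\f d-\dd\in L^\infty(H^1_0)\,,\qquad
\K:=1+\|\pt\dd\|_\infty+\|\nabla\pt\dd\|_3+\|\nabla^2\dd\|_3^2\in L^1(0,T)\,.
\]

\section{Preliminaries}\label{sec:pre}

We start with a weighted form of the identity $\|\nabla\f u\|_2^2=\|\di\f u\|_2^2+\|\curl\f u\|_2^2$ for $\f u\in H^1_0$.

\begin{lemma}\label{lem:divcurl}
Every $\f y\in H^1_0\cap L^\infty$ satisfies
\[
\int_\Omega(1+|\f y|^2)|\nabla\f y|^2\de\f x\le2\int_\Omega(1+|\f y|^2)\big((\di\f y)^2+|\curl\f y|^2\big)\de\f x\,.
\]
\end{lemma}
\begin{proof}
Let $\theta=(1+|\f y|^2)^{1/2}$ and $\f u=\theta\f y\in H^1_0$. Since $\nabla\f y^T\f y=\theta\nabla\theta$ and $(\f y\cdot\nabla\theta)^2+|\nabla\theta\times\f y|^2=|\f y|^2|\nabla\theta|^2$, we have
\begin{align*}
|\nabla\f u|^2&=\theta^2|\nabla\f y|^2+(2\theta^2+|\f y|^2)|\nabla\theta|^2\,,\\
(\di\f u)^2+|\curl\f u|^2&\le2\theta^2\big((\di\f y)^2+|\curl\f y|^2\big)+2|\f y|^2|\nabla\theta|^2\,.
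\end{align*}
The left-hand sides have the same integral, and $|\f y|\le\theta$.
\end{proof}

We work with pairs $V=(\f\varphi,\f\chi)$ of a velocity and an angular velocity. Such a pair acts on vector fields by the linear operator
\[
X_V\f y:=\f\chi\times\f y-(\f\varphi\cdot\nabla)\f y\,.
\]
Let $\mathcal T:=C^\infty_{c,\sigma}\times C^\infty_c$ and $\mathcal H:=H^1_{0,\sigma}\times L^2$, and set
\[
\|V\|^2:=\|\nabla\f\varphi\|_2^2+\|\f\chi\|_2^2\,,\qquad\nn{V}:=\|\f\varphi\|_{W^{1,\infty}}+\|\f\chi\|_\infty+\|\nabla\f\chi\|_3\,.
\]
The pairs belonging to the two solutions are
\[
U:=(\f v,\f\psi)\,,\quad\f\psi:=\f d\times(\pt\f d+(\f v\cdot\nabla)\f d)\,,\qquad\tU:=(\vv,\tp)\,,\quad\tp:=\dd\times(\pt\dd+(\vv\cdot\nabla)\dd)\,.
\]

\begin{lemma}\label{lem:kin}
We have $\pt\f d=X_U\f d$, $\pt\dd=X_{\tU}\dd$ and $U\in L^2(\mathcal H)$. For a.e.\ $t$, both components of $\tU$ have zero trace, and
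\[
\|\tq\|_3^2+\|\tp\|_3^2+\|\pt\dd\|_3^2+\nn{\tU}\le C\K\,.
\]
\end{lemma}
\begin{proof}
As $|\f d|=1$, the vector $\pt\f d+(\f v\cdot\nabla)\f d$ is orthogonal to $\f d$ and hence equals $\f\psi\times\f d$. By \eqref{mdir}, $\f\psi=\f d\times(\Wv\f d-\lambda\Dv\f d)-\f\tau\in L^2(L^2)$. The same two identities hold for the strong solution. Because $\dd$, $\nabla\dd$, $\vv$ and $\nabla\vv$ are bounded, they give $|\tp|+|\pt\dd|\le C(1+|\tq|)\le C(1+|\nabla^2\dd|)$. The bound on $\nn{\tU}$ follows by the product rule from the definition of $\tp$. The traces vanish since those of $\vv$ and $\pt\dd$ do.
\end{proof}

The pair $\tU$ cannot be inserted into \eqref{meas} directly: $\tp$ need not be continuous, and $\nabla\vv$ need not vanish on $\partial\Omega$, where the measures may have mass. We shall insert it into an inequality instead, by means of the next lemma.

\begin{lemma}\label{lem:approx}
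Let $V=(\f\varphi,\f\chi)\in H^1_{0,\sigma}\times W^{1,3}_0$ with $\nn V<\infty$. Then there are $V_n\in\mathcal T$ with $V_n\to V$ in $W^{1,3}\times W^{1,3}$ and $\nn{V_n}\le C\nn V$.
\end{lemma}
\begin{proof}
Extend $\f\varphi$ and $\f\chi$ by zero. Let $\Phi_\varepsilon$ be the flow of a smooth, compactly supported vector field that points strictly outwards on $\partial\Omega$. For $\f u\in\{\f\varphi,\f\chi\}$ and small $\varepsilon>0$, put
\[
\f u_\varepsilon:=\det(\nabla\Phi_\varepsilon)\,(\nabla\Phi_\varepsilon)^{-1}\,\f u\circ\Phi_\varepsilon\,.
\]
This field is supported in the compact set $\Phi_{-\varepsilon}(\ov\Omega)\subset\Omega$. Piola's identity $\di\f u_\varepsilon=\det(\nabla\Phi_\varepsilon)(\di\f u)\circ\Phi_\varepsilon$ shows that $\f\varphi_\varepsilon$ is solenoidal. Since $\Phi_\varepsilon\to\mathrm{id}$ in $C^2$, we have $\f u_\varepsilon\to\f u$ in $W^{1,3}$ and $\nn{(\f\varphi_\varepsilon,\f\chi_\varepsilon)}\le C\nn V$. It remains to mollify on a sufficiently small scale.
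\end{proof}

We turn to the viscous terms. For a unit vector field $\f h$ and $V=(\f\varphi,\f\chi)\in\mathcal H$, let
\[
\f\sigma(V):=\f h\times\Dp\f h\,,\qquad\f\omega(V):=\f\chi-\f h\times\Wp\f h\,.
\]
With $V'=(\f\varphi',\f\chi')$, define a bilinear form on $\mathcal H$ by
\begin{align*}
\A_{\f h}(V,V'):={}&\mu_1(\f h\cdot\Dp\f h,\f h\cdot\f D_{\f\varphi'}\f h)+\mu_4(\Dp,\f D_{\f\varphi'})+(\mu_5+\mu_6)(\Dp\f h,\f D_{\f\varphi'}\f h)\\
&+\kappa\big(\f\omega(V),\f\sigma(V')\big)+\big(\f\omega(V)+\lambda\f\sigma(V),\f\omega(V')\big)\,.
\end{align*}

\begin{lemma}\label{lem:visc}
There is $\alpha>0$ such that for a.e.\ $t$ and all $V=(\f\varphi,\f\chi)\in\mathcal H$,
\begin{subequations}
\begin{gather}
\A_{\f d}(U,V)=(\f T^L,\nabla\f\varphi)-(\f\tau,\f\chi)\,,\qquad\A_{\dd}(\tU,V)=(\tilde{\f T}^L,\nabla\f\varphi)-(\tilde{\f\tau},\f\chi)\,,\label{visc1}\\
\A_{\f d}(U,U)=\mathcal D\,,\qquad\A_{\f d}(V,V)\ge\alpha\|V\|^2\,,\label{visc2}\\
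|\A_{\f d}(\tU,V)-\A_{\dd}(\tU,V)|\le C\K^{1/2}\|\f z\|_{H^1}\|V\|\,.\label{visc3}
\end{gather}
\end{subequations}
\end{lemma}
\begin{proof}
Take $\f h=\f d$. Then $\f d\times\f e=\f\omega(U)$ and $\f\tau=-\f\omega(U)-\lambda\f\sigma(U)$. The vectors $\f e$ and $\Wp\f d$ are orthogonal to $\f d$, so
\[
(\f d\otimes\f e):\Dp=\f\omega(U)\cdot\f\sigma(V)\,,\qquad\big(\f d\otimes(\f e+\lambda\Dv\f d)\big):\Wp=-(\f e+\lambda\Dv\f d)\cdot\Wp\f d=\f\tau\cdot(\f d\times\Wp\f d)\,.
\]
Inserting this into \eqref{leslie} proves the first identity in \eqref{visc1}. The second is proved in the same way.

For $\f\sigma=\f\sigma(U)$ and $\f\omega=\f\omega(U)$, we have $|\f\sigma|^2=|\Dv\f d|^2-(\f d\cdot\Dv\f d)^2$ and
\[
|\f\omega|^2+(\kappa+\lambda)\f\omega\cdot\f\sigma=(\f\tau+\lambda\f\sigma)\cdot(\f\tau-\kappa\f\sigma)=|\f\tau|^2-(\kappa-\lambda)\f\tau\cdot\f\sigma-\lambda\kappa|\f\sigma|^2\,.
\]
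Hence $\A_{\f d}(U,U)=\mathcal D$. The last condition in \eqref{con} says that $4(\mu_5+\mu_6)>(\kappa+\lambda)^2$. Together with $|\f\sigma(V)|\le|\Dp\f d|$, this gives $\A_{\f d}(V,V)\ge\mu_4\|\Dp\|_2^2+c\|\f\omega(V)\|_2^2$. Coercivity follows because $|\f\chi|\le|\f\omega(V)|+|\Wp|$ and $\|\nabla\f\varphi\|_2^2=2\|\Dp\|_2^2$ on $H^1_{0,\sigma}$.

The coefficients of $\A_{\f h}$ are polynomials in $\f h$, hence Lipschitz on the unit sphere. The left-hand side of \eqref{visc3} is therefore at most $C\|\f z\|_6(\|\nabla\vv\|_3+\|\tp\|_3)\|V\|$, and Lemma~\ref{lem:kin} applies.
\end{proof}

\section{Relative energy}\label{sec:rel}

Write $\f a:=\f h-\dd$ and $\f B:=\f S-\nabla\dd$. For a function $f$ of $(\f h,\f S)$, which may also depend on $(\f x,t)$, let
\[
Rf:=f-f(\dd,\nabla\dd)-f_{\f h}(\dd,\nabla\dd)\cdot\f a-f_{\f S}(\dd,\nabla\dd):\f B
\]
be its Taylor remainder at the strong solution. If $f\in\mathcal P$, then $Rf\in\mathcal P$, and (Y2) gives
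\begin{equation}\label{taylor}
\pair{\nu_t,f}=\int_\Omega\big[f(\dd,\nabla\dd)+f_{\f h}(\dd,\nabla\dd)\cdot\f z+f_{\f S}(\dd,\nabla\dd):\nabla\f z\big]\de\f x+\pair{\nu_t,Rf}\,.
\end{equation}
As a polynomial in $(\f a,\f B)$, the remainder contains only monomials of bidegree $(i,j)$ with $i,j\le2\le i+j$. Since $|\dd|=1$, the weights $1+|\f a|^2$ and $1+|\f h|^2$ agree up to a factor of three. Young's inequality thus yields
\begin{equation}\label{remainder}
|Rf|\le C\,[f]\,\rho\,,\qquad\rho:=|\f a|^2+(1+|\f h|^2)|\f B|^2\in\mathcal P\,,
\end{equation}
where $[f]$ is the largest supremum norm of a coefficient of $f$. We have $\rho^\sharp=1$ for $|\hat{\f S}|=1$. With Jensen's inequality, it follows that
\begin{equation}\label{N}
\N(t):=\pair{\nu_t,\rho}=\|\f z\|_2^2+2\int_\Omega\int|\f S-\nabla\dd|^2\,\nu^o(\mathrm d\f S)\de\f x+m_t(\ov\Omega)\ge\|\f z\|_{H^1}^2\,.
\end{equation}

\begin{lemma}\label{lem:coerc}
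There is a constant $M>0$ such that $G:=F+M|\f h|^2$ satisfies $\pair{\nu_t,RG}\ge c\,\N(t)$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:divcurl} to $\f d_k(t)-\dd(t)\in H^1_0\cap L^\infty$, with $\f d_k$ from Definition~\ref{def:young}. By (F2) and the equivalence of the two weights, there is $c_0>0$ such that
\[
\int_\Omega F(\f d_k,\nabla\f d_k-\nabla\dd)\de\f x\ge2c_0\int_\Omega(1+|\f d_k|^2)|\nabla\f d_k-\nabla\dd|^2\de\f x\,.
\]
Both integrands come from elements of $\mathcal P$. We multiply by an arbitrary nonnegative continuous function of $t$, integrate, and let $k\to\infty$. This gives
\[
\pair{\nu_t,F(\f h,\f B)}\ge2c_0\pair{\nu_t,(1+|\f h|^2)|\f B|^2}\qquad\text{for a.e.\ }t\,.
\]
By (F1), the difference $RF-F(\f h,\f B)$ contains only the bidegrees $(2,0)$, $(1,1)$ and $(2,1)$. By Young's inequality, it is bounded from below by $-c_0(1+|\f h|^2)|\f B|^2-C_0|\f a|^2$ for some $C_0>0$. As $R|\f h|^2=|\f a|^2$, the choice $M=C_0+c_0$ and (Y1) prove the claim.
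\end{proof}

With this $M$, the relative energy is
\begin{equation}\label{relEn}
\E(t):=\tfrac12\|\f w\|_2^2+\pair{\nu_t,RG}+\tfrac12\mu_t(\ov\Omega)\ \ge\ c\big(\|\f w\|_2^2+\N(t)+\mu_t(\ov\Omega)\big)\,.
\end{equation}
Let $\G(\f y):=\int_\Omega G(\f y,\nabla\f y)\de\f x$. Since $\dd$ and $\nabla\dd$ are bounded, the first and second variations $\G'(\dd)$ and $\G''(\dd)$ are a bounded linear and a bounded symmetric bilinear form on $H^1$. For a.e.\ $t$ and all $\f u\in H^1_0$,
\[
\G'(\dd)[\f u]=(\tq_M,\f u)\,,\qquad\text{where }\tq_M:=\tq+2M\dd\,,\quad\|\tq_M\|_3^2\le C\K\,.
\]
By (Y2), $\pair{\nu_t,G}=\pair{\nu_t,F}+M|\Omega|$. Hence \eqref{taylor} shows that
\begin{equation}\label{split}
\E=E+M|\Omega|-\ell\,,\qquad\ell:=(\f v,\vv)-\tfrac12\|\vv\|_2^2+\G(\dd)+\G'(\dd)[\f z]\,.
\end{equation}
The energy inequality controls $E$, so it remains to follow $\ell$ in time.

\section{Integration-by-parts formulae}\label{sec:int}

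The first formula is an integration by parts in time.

\begin{proposition}\label{prop:time}
The function $\ell$ is absolutely continuous on $[0,T]$, and
\[
\ell'=\langle\pt\f v,\vv\rangle+\langle\pt\vv,\f w\rangle+(\tq_M,\pt\f d)+\G''(\dd)[\pt\dd,\f z]\,.
\]
\end{proposition}
\begin{proof}
The fields $\dd$ and $\nabla\dd$ are bounded, and $\pt\dd\in L^1(H^1_0)$. By the chain rule, $\G(\dd)$ is absolutely continuous with derivative $(\tq_M,\pt\dd)$, and $\G'(\dd)\in W^{1,1}(H^{-1})$ with derivative $\G''(\dd)[\pt\dd,\cdot\,]$. The other three terms of $\ell$ are products. We mollify both factors in time, differentiate, and pass to the limit using the dual pairs
\begin{align*}
\pt\f v&\in L^2((W^{1,3}_{0,\sigma})^*)\,,&\vv&\in L^2(W^{1,3}_{0,\sigma})\,;&\pt\vv&\in L^2((H^1_{0,\sigma})^*)\,,&\f v,\vv&\in L^2(H^1_{0,\sigma})\,;\\
\pt\G'(\dd)&\in L^1(H^{-1})\,,&\f z&\in L^\infty(H^1_0)\,;&\pt\f z&\in L^2(L^{3/2})\,,&\tq_M&\in L^2(L^3)\,.
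\end{align*}
This proves the formula in the sense of distributions, with an integrable right-hand side. Finally, $\ell$ is continuous on $[0,T]$. Indeed, $\vv$ and $\G'(\dd)$ are continuous with values in $L^2$ and $H^{-1}$, while $\f v$ and $\f z$ are weakly continuous with values in $L^2$ and $H^1_0$.
\end{proof}

The second formula is the principle of virtual work. For $V=(\f\varphi,\f\chi)\in\mathcal T$, let
\[
f_V:=F_{\f h}\cdot(\f\chi\times\f h)+F_{\f S}:(\f\chi\times\f S-\f S\nabla\f\varphi)\,,\qquad\f Q:=\f h\times F_{\f S}\,.
\]
By (F1), $f_V\in\mathcal P$ with $[f_V]\le C\nn V$, and $\f Q$ is linear in $\f S$. Every $\f y\in W^{2,3}\cap W^{1,\infty}$, of unit length or not, satisfies
\begin{equation}\label{virtual}
\G'(\f y)[X_V\f y]=\int_\Omega\big[f_V(\f y,\nabla\f y)+\f Q(\f y,\nabla\f y):\nabla\f\chi\big]\de\f x\,.
\end{equation}
To see this, insert
\[
\nabla X_V\f y=\f\chi\times\nabla\f y-\f y\times\nabla\f\chi-\nabla\f y\nabla\f\varphi-(\f\varphi\cdot\nabla)\nabla\f y
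\]
into $G_{\f h}\cdot X_V\f y+G_{\f S}:\nabla X_V\f y$. The terms in which $\f\varphi$ is not differentiated add up to $-(\f\varphi\cdot\nabla)G(\f y,\nabla\f y)$, which has integral zero. The only other term containing $M$ is $2M\f y\cdot(\f\chi\times\f y)=0$. The remaining terms are those in \eqref{virtual}.

\begin{proposition}\label{prop:space}
For a.e.\ $t$, the strong solution satisfies
\begin{equation}\label{strongeq}
\langle\pt\vv-\f g,\f\varphi\rangle+((\vv\cdot\nabla)\vv,\f\varphi)+\A_{\dd}(\tU,V)+(\tq_M,X_V\dd)=0\qquad\text{for all }V=(\f\varphi,\f\chi)\in\mathcal H\,,
\end{equation}
and the measure-valued solution satisfies
\begin{equation}\label{measeq}
\big|\langle\pt\f v-\f g,\vv\rangle+((\f v\cdot\nabla)\f v,\vv)+\A_{\f d}(U,\tU)+(\tq_M,X_{\tU}\f d)+\G''(\dd)[\pt\dd,\f z]\big|\le C\K\E\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $V\in\mathcal T$. Formula \eqref{virtual} for $\f y=\dd$ and the pair $(\f\varphi,0)$ gives $(\tq_M,(\f\varphi\cdot\nabla)\dd)=(\tilde{\f T}^E,\nabla\f\varphi)$. Also $(\tq_M,\f\chi\times\dd)=(\tilde{\f\tau},\f\chi)$. By \eqref{visc1}, the last two terms in \eqref{strongeq} therefore add up to $(\tilde{\f T}^L-\tilde{\f T}^E,\nabla\f\varphi)$. So \eqref{strongeq} is the weak form of \eqref{nav}, and it extends to $\mathcal H$ by density.

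For the measure-valued solution, \eqref{meas} and \eqref{visc1} give
\begin{equation}\label{combined}
\langle\pt\f v-\f g,\f\varphi\rangle+((\f v\cdot\nabla)\f v,\f\varphi)+\A_{\f d}(U,V)+\pair{\nu_t,f_V}+(\f Q(\f d,\nabla\f d),\nabla\f\chi)=J_t(\f\varphi)\,.
\end{equation}
As $\mathcal T$ is separable in the $C^1$ norm, this holds for all $V\in\mathcal T$ and all $t$ outside a single null set. Fix such a $t$. We expand the last two terms on the left around $(\dd,\nabla\dd)$, using \eqref{taylor} for the first of them.

The terms of order zero and one in this expansion are the value at $\f y=\dd$ of the right-hand side of \eqref{virtual} and its derivative in the direction $\f z$. We may compute both from the left-hand side of \eqref{virtual}. The value is $(\tq_M,X_V\dd)$. As $X_V$ is linear, the derivative in a direction $\f u\in C_c^\infty$ is
\[
\G''(\dd)[X_V\dd,\f u]+(\tq_M,X_V\f u)\,.
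\]
Both expressions for the derivative are continuous in $\f u\in H^1_0$, so they also agree for $\f u=\f z$. Consequently,
\begin{equation}\label{key}
\pair{\nu_t,f_V}+(\f Q(\f d,\nabla\f d),\nabla\f\chi)=(\tq_M,X_V\f d)+\G''(\dd)[X_V\dd,\f z]+\pair{\nu_t,Rf_V}+(R\f Q(\f d,\nabla\f d),\nabla\f\chi)\,.
\end{equation}

By \eqref{remainder} and (Y1), $|\pair{\nu_t,Rf_V}|\le C\nn V\N$. Since $\f Q$ is linear in $\f S$ and $|\f z|\le2$, we have $|R\f Q(\f d,\nabla\f d)|\le C|\f z|(|\f z|+|\nabla\f z|)$. By \eqref{N}, the last term in \eqref{key} is thus at most $C\|\f z\|_6\|\f z\|_{H^1}\|\nabla\f\chi\|_3\le C\nn V\N$ in absolute value. With \eqref{defect} and \eqref{relEn}, equation \eqref{combined} now yields
\[
\big|\langle\pt\f v-\f g,\f\varphi\rangle+((\f v\cdot\nabla)\f v,\f\varphi)+\A_{\f d}(U,V)+(\tq_M,X_V\f d)+\G''(\dd)[X_V\dd,\f z]\big|\le C\nn V\E\,.
\]

No measure appears on the left-hand side, which is continuous in $V$ for the norm of $W^{1,3}\times W^{1,3}$. For its last two terms, this follows from
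\[
\|X_V\f d\|_{3/2}\le\|\f\chi\|_{3/2}+\|\f\varphi\|_6\|\nabla\f d\|_2\,,\qquad\|X_V\dd\|_{H^1}\le C\big(\|\f\chi\|_{H^1}+\|\f\varphi\|_{H^1}+\|\f\varphi\|_6\|\nabla^2\dd\|_3\big)\,.
\]
By Lemma~\ref{lem:approx}, the inequality therefore extends to $V=\tU(t)$, with a larger constant. Since $X_{\tU}\dd=\pt\dd$ and $\nn{\tU}\le C\K$ by Lemma~\ref{lem:kin}, this is \eqref{measeq}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proposition}\label{prop:main}
Let $(\f v_0,\f d_0)$ and $(\vv_0,\dd_0)$ be the initial values of the two solutions. Then, for a.e.\ $t\in(0,T)$,
\[
\E(t)+\frac\alpha2\int_0^t\|U-\tU\|^2\de s\le C\big(\|\f v_0-\vv_0\|_2^2+\|\f d_0-\dd_0\|_{H^1}^2\big)\exp\Big(C\int_0^t\K\de s\Big)\,.
\]
\end{proposition}
\begin{proof}
Set $\E_0:=E_0+M|\Omega|-\ell(0)$. As $|\f d_0|=1$, estimate \eqref{remainder} gives
\[
\E_0=\tfrac12\|\f v_0-\vv_0\|_2^2+\int_\Omega RG(\f x,0,\f d_0,\nabla\f d_0)\de\f x\le C\big(\|\f v_0-\vv_0\|_2^2+\|\f d_0-\dd_0\|_{H^1}^2\big)\,.
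\]
By \eqref{split}, \eqref{energyin}, \eqref{visc2} and Proposition~\ref{prop:time}, the function $\E$ is essentially bounded, and
\begin{equation}\label{start}
\E(t)\le\E_0+\int_0^t\big[\langle\f g,\f v\rangle-\A_{\f d}(U,U)-\ell'\big]\de s\qquad\text{for a.e.\ }t\,.
\end{equation}

Let $V:=U-\tU=(\f w,\f\psi-\tp)$. In the formula for $\ell'$, we use \eqref{measeq} for the first and fourth terms, \eqref{strongeq} with this $V$ for the second, and $\pt\f d=X_U\f d$ for the third. The elastic and the convective terms combine according to
\[
X_U\f d-X_{\tU}\f d-X_V\dd=X_V\f z\,,\qquad-((\f v\cdot\nabla)\f v,\vv)-((\vv\cdot\nabla)\vv,\f w)=((\f w\cdot\nabla)\vv,\f w)\,.
\]
We obtain
\[
\ell'\ge\langle\f g,\f v\rangle-\A_{\f d}(U,\tU)-\A_{\dd}(\tU,V)+(\tq_M,X_V\f z)+((\f w\cdot\nabla)\vv,\f w)-C\K\E\,.
\]
The integrand in \eqref{start} is therefore at most
\[
-\A_{\f d}(V,V)-\big[\A_{\f d}(\tU,V)-\A_{\dd}(\tU,V)\big]-(\tq_M,X_V\f z)-((\f w\cdot\nabla)\vv,\f w)+C\K\E\,.
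\]
The first two terms are estimated in Lemma~\ref{lem:visc}. The convective term is bounded by $C\|\f w\|_2^2$, and
\[
|(\tq_M,X_V\f z)|\le\|\tq_M\|_3\big(\|\f\psi-\tp\|_2\|\f z\|_6+\|\f w\|_6\|\nabla\f z\|_2\big)\le C\K^{1/2}\|\f z\|_{H^1}\|V\|\,.
\]
Since $\|\f w\|_2^2+\|\f z\|_{H^1}^2\le C\E$ by \eqref{N} and \eqref{relEn}, the integrand does not exceed
\[
-\alpha\|V\|^2+C(\K\E)^{1/2}\|V\|+C\K\E\le-\frac\alpha2\|V\|^2+C\K\E\,.
\]
Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For equal initial values, Proposition~\ref{prop:main} gives $\E(t)=0$ for a.e.\ $t$. By \eqref{relEn}, it follows that $\f v=\vv$, $\mu_t=0$ and $\N(t)=0$. By \eqref{N}, the last equality means that $\f d=\dd$, $\nu^o=\delta_{\nabla\dd}$ and $m_t=0$.
\end{proof}

\begin{rem}
The proof applies without change to every energy density satisfying (F1) and (F2). Of the conditions \eqref{con}, it uses only $\mu_1\ge0$, $\mu_4>0$ and $4(\mu_5+\mu_6)>(\kappa+\lambda)^2$.
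\end{rem}

\end{document}
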